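\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation}{Notation}

\title{Linearity of centreless groups of finite Morley rank}
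\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}\small
\textbf{Abstract.}
We prove that a connected, centreless group of finite Morley rank is linear over finitely many definable fields as soon as its simple composition factors are algebraic. In positive characteristic the representation is definable. This settles the soluble case, and shows that the Cherlin-Zilber conjecture implies that every connected group of finite Morley rank is linear modulo its hypercentre.
\end{minipage}
\end{center}

\centerline{\rule{0.7\linewidth}{.5pt}}\medskip

The Schur-Zilber lemma linearises one irreducible module. Here we linearise a whole group.

\begin{theorem*}[global linearisation]
Let $G$ be a connected group of finite Morley rank such that:
\begin{itemize}
\item $Z(G)=1$;
\item the non-abelian composition factors of $G$, if any, are algebraic.
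\end{itemize}
Then there are definable, algebraically closed fields $\bK_1,\dots,\bK_r$ and an embedding
\[G\hookrightarrow \GL_{n_1}(\bK_1)\times\dots\times\GL_{n_r}(\bK_r)\]
whose components of positive characteristic are definable. If $G$ has no non-trivial, definable, torsion-free, abelian, normal subgroup, then the whole embedding is definable.
\end{theorem*}

\centerline{\rule{0.7\linewidth}{.5pt}}\medskip

\noindent The background is in \S~\ref{S:intro}. Definitions, limitations and corollaries are in \S~\ref{S:theorem}, and proofs in \S~\ref{S:proofs}.

\section{Introduction}\label{S:intro}

\S~\ref{s:problem} describes the problem, \S~\ref{s:history} what was known, and \S~\ref{s:method} the method.

\subsection{From modules to groups}\label{s:problem}

Zilber's field theorem, which Deloro \cite{Del} recast as a double-centraliser theorem, turns an irreducible module with enough endomorphisms into a vector space over a definable field. Inside a group it deals with one chief factor at a time. It does not control the extensions by which these factors are glued.

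This is a real difficulty in characteristic $p$. Fields of finite Morley rank can carry definable additive maps which are far from polynomial, and Baudisch's group \cite{Bau} has a commutator map coming from no definable field. Moreover a nilpotent $p$-group of class at least $p$ has no Lie correspondence. So even a proof of the Cherlin-Zilber conjecture would not visibly make arbitrary groups resemble matrix groups. The theorem says that it would, modulo the hypercentre.

\subsection{Earlier work}\label{s:history}

\begin{itemize}
\item
Enochs and Nesin \cite{EN} embedded connected, centreless, \emph{metabelian} groups of finite Morley rank into products of algebraic groups.
\item
Alt\i nel and Wilson proved linearity of torsion-free nilpotent groups of finite Morley rank \cite{AW09}, then of connected, centreless, soluble ones \emph{with torsion-free Fitting subgroup} \cite{AW11}. The latter article, which also gives criteria for linearity modulo a small kernel, is the closest predecessor of this one. To my knowledge the soluble case remained open in positive characteristic.
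\item
Irreducible modules were linearised by Loveys and Wagner in characteristic $0$ \cite{LW}, and by Borovik for algebraic groups in characteristic $p$ \cite{Bor}.
\item
The $o$-minimal counterpart of the theorem is due to Peterzil, Pillay and Starchenko \cite{PPS}, and was sharpened by Fr\'econ \cite{Fre}. There one has an adjoint representation.
\end{itemize}

\subsection{The method}\label{s:method}

For want of a Lie algebra we let $G$ act on a `big cell'. Ordering the weights of a torus gives a subgroup $P$ of positive weights and a subgroup $H$ of non-positive weights. Pathologies live in weight zero, so they disappear from $G/H$. We coordinatise $PH/H$, show that $G$ acts on it rationally up to field automorphisms, and clear denominators as in the Borel-Weil construction.

Several ideas are borrowed. Counting torsion points with the Frobenius map comes from Wagner \cite{Wag03}. Decomposing definable modules under finite rings is in the spirit of \cite{Bor}. In characteristic $0$, the use of a definable ring of scalars and of a coefficient field goes back to Zilber and Myasnikov; see \cite{MS,AW09,AW11}.

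\section{The Theorem}\label{S:theorem}

\subsection{Definitions}

\begin{itemize}
\item
Definable: interpretable with parameters in the ambient structure of finite Morley rank.
\item
Chief and composition series: these consist of definable, connected subgroups. A non-abelian factor is \emph{algebraic} if, modulo its finite centre, it is a simple algebraic group over an algebraically closed field. The Cherlin-Zilber conjecture says that this always holds.
\item
Linear: embeddable into a finite product of groups $\GL_n(\bK)$ over definable fields. \emph{Definably linear} means that the embedding is definable.
\end{itemize}

\subsection{Optimality}

\begin{itemize}
\item
Something must be assumed about the centre, since Baudisch's group interprets no infinite field.
\item
Something must be assumed about simple factors, unless one proves they are algebraic. Indeed an infinite simple group which is definably linear in positive characteristic is algebraic \cite{Poi}.
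\item
Definability fails in characteristic $0$, for the reason behind the example of \cite{HPP}.

Work in the pure ring $R=\mathbb{C}[\varepsilon]/(\varepsilon^2)$ and let $G=R_+\rtimes R^\times$. Each derivation $\partial$ of $\mathbb{C}$ gives an automorphism $a+b\varepsilon\mapsto a+(b+\partial a)\varepsilon$ of $R$. Hence no proper definable subgroup of $R^\times$ contains all the torsion, and $R^\times$ acts semisimply in any definable representation of $G$. Semisimple elements of a divisible, nilpotent, linear group are central. So every definable representation kills $[R_+,1+\varepsilon R]\neq 0$.
\end{itemize}

\subsection{Corollaries}

Three consequences are proved in \S~\ref{s:cor}.

\begin{corollary}\label{c:sol}
Every connected, centreless, soluble group of finite Morley rank is linear. It is definably linear if its derived subgroup has bounded exponent.
\end{corollary}

\begin{corollary}\label{c:CZ}
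If the Cherlin-Zilber conjecture holds, then every connected group of finite Morley rank is linear modulo its hypercentre.
\end{corollary}

\begin{corollary}\label{c:mod}
In a structure of finite Morley rank, let $G$ be a connected group with algebraic non-abelian composition factors. Suppose $G$ acts definably and faithfully on a connected abelian group $V$ of bounded exponent, with $C_V(G)=0$. Then $V\rtimes G$ is definably linear.
\end{corollary}

Corollary~\ref{c:mod} requires neither irreducibility nor an infinite centraliser.

\subsection{Quoted results}

We use Zilber's field and indecomposability theorems freely. For the first three facts see \cite{BN,ABC}. All groups and fields in (F1)--(F4) have finite Morley rank.

\begin{itemize}
\item[(F1)]
An infinite field is algebraically closed and has no proper, infinite, definable subring.
\item[(F2)]
A connected nilpotent group is a central product of a divisible group $D$ and of connected $q$-groups of bounded exponent, all definable and characteristic. The group $D$ has finitely many elements of each finite order, and $D'$ is torsion-free. If $R$ is connected and soluble, then $R/F^\circ(R)$ is divisible abelian. Carter subgroups of $R$ exist, are conjugate, and cover its nilpotent quotients.
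\item[(F3)]
If a connected group has algebraic non-abelian composition factors, then modulo its soluble radical it is a direct product of simple algebraic groups over definable fields, definably so. A perfect central extension of such a simple group is algebraic \cite{AC}.
\item[(F4)]
In a field, possibly with extra structure, the model-theoretic algebraic closure of any set is an elementary substructure \cite{Wag01}.
\item[(F5)]
Let $\bL$ be algebraically closed of characteristic $p$, and $W(X,Y)=((X+Y)^p-X^p-Y^p)/p$. For additive $\varphi$, let $\beta\varphi$ be the class of the cocycle $W(\varphi(x),\varphi(y))$. Let $H^*$ be the cohomology with coefficients in $\bL$ of a finite elementary abelian $p$-group, or the polynomial cohomology of $\mathbb{G}_a^r$. Then $\beta\colon H^1\to H^2$ is semilinear and injective. One has $H^*=\Lambda(H^1)\otimes S(\beta H^1)$ if $p>2$, and $H^*=S(H^1)$ if $p=2$. See \cite[I.4.27]{Jan} for $\mathbb{G}_a^r$.
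\end{itemize}

\section{The Proofs}\label{S:proofs}

Claims are numbered consecutively through the Propositions. After a reduction, \S\S~\ref{s:weights}--\ref{s:charts} develop tools for positive characteristic. Then \S\S~\ref{s:cell}--\ref{s:denominators} treat all characteristics.

\subsection{Monolithic groups}

Call $G$ \emph{monolithic} if it is centreless and has an infinite, definable, normal subgroup $Z$, its \emph{monolith}, contained in every non-trivial normal subgroup.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(i)]
A group as in the theorem embeds definably into a finite product of monolithic quotients. If one of the monoliths is torsion-free abelian, then so is some minimal infinite, definable, normal subgroup of $G$.
\item[(ii)]
Suppose $G$ is monolithic and not simple. Then $U=F^\circ(G)$ is non-trivial, and is either a $p$-group of bounded exponent or torsion-free (we then put $p=0$). The group $\bar G=G/U$ is a central product of a divisible abelian group and of quasi-simple algebraic groups $S_j$ of characteristic $p$. No $S_j$ centralises all $G$-chief factors of $U$.
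\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(i)]
Let $Z$ be a minimal infinite, definable, normal subgroup; then $[G,Z]=Z$. Let $N$ be maximal among definable, connected, normal subgroups with $N\cap Z$ finite. Every infinite, definable, normal subgroup of $G/N$ contains the image of $Z$. So $G/N$ has finite centre, and its central quotient $G_Z$ is centreless. If $1\neq M\trianglelefteq G_Z$, then $[G_Z,M]$ is definable and infinite, so it contains the image of $Z$. Thus $G_Z$ is monolithic.

The intersection of the kernels of all maps $G\to G_Z$ contains no $Z$. It is therefore finite, hence central, hence trivial, and finitely many kernels suffice. Finally, if the image of $Z$ is abelian then so is $Z$. It then has prime exponent or is divisible; in the latter case its torsion is central in $G$, so trivial.
\item[(ii)]
One has $U\neq1$ by (F3). Its structure follows from (F2), since $G$ is monolithic. Let $R$ be the connected soluble radical. It acts on each chief factor of $U$ as an abelian group normalised by $G$, hence commutes with $G$ there by \cite[Corollary~3]{Del}. So $[G,R]U$ is nilpotent, and $R/U$ is central in $\bar G$. Now (F2) and (F3) give the central product.

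Suppose $S_j$ centralises all chief factors of $U$. Let $N$ be the last term of the derived series of its preimage. Then $N/C_N(U)$ is nilpotent and perfect, so $N$ centralises $U$. By (F3) its centre is finite, yet it contains $Z$: a contradiction.

Let $B$ be the preimage of a Borel subgroup of $\bar G$. Then $U_B=UB'$ is nilpotent, and is the preimage of a maximal unipotent subgroup of $\prod S_j$. If $S_j$ had characteristic other than $p$, then by (F2) its root subgroups would lift into $C_G(U)$, which we just excluded.\qedhere
\end{itemize}
\end{proof}

Simple algebraic groups are definably linear. So from now on $G$ is as in (ii), and \emph{it is enough to find a representation over a definable field of characteristic $p$ which is non-trivial on $Z$, and is definable if $p>0$.}

\begin{notation}\leavevmode
\begin{itemize}
\item
Fix a $G$-chief series $U=U_1>U_2>\dots>Z>1$. Its factors are centralised by $U$.
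\item
Let $\bar T\leq\bar G$ be the product of the divisible central factor and of maximal tori of the $S_j$. Let $T$ be the divisible part of a Carter subgroup of its preimage. Then $T$ covers $\bar T$, and by the Frattini argument $N_G(T)$ covers $N_{\bar G}(\bar T)$. If $p>0$ then $T$ is abelian, because $T'\leq U$ is torsion-free.
\item
Each root $\alpha$ gives a map $\SL_2(\bK_\alpha)\to\bar G$, a root subgroup $u_\alpha(\bK_\alpha)$ and a coroot $\alpha^\vee$. Let $n_\alpha\in N_G(T)$ lift the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\end{itemize}
\end{notation}

\subsection{Weights}\label{s:weights}

Until the end of \S~\ref{s:charts}, suppose $p>0$. In this case the desired conclusion descends from elementary extensions, so we assume that the structure is $(2^{\aleph_0})^+$-saturated.

Choose one field in each definable isomorphism class of infinite definable fields of characteristic $p$. In each, identify the algebraic closure of the prime field with $\Fb$. Let $T_\infty$ be the torsion subgroup of $T$, and $T[N]$ its $N$-torsion.

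\begin{definition*}
A \emph{line} $\bK_\chi$ is the additive group of one of these fields, on which $T$ acts through a non-trivial definable character $\chi\colon T\to\bK^\times$.
\end{definition*}

Weights are only defined up to field automorphisms, and must be ordered nonetheless. The next proposition replaces them by rational numbers, and automorphisms by powers of $p$.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(iii)]
For a line $\bK_\chi$, the group $\chi(T_\infty)$ generates the ring $\Fb$. There are $a>0$ and $n_0$ such that $|\chi(T[p^n-1])|\geq p^{an}$ for all positive multiples $n$ of $n_0$.
\item[(iv)]
Let $\chi_1,\dots,\chi_m$ be characters of lines. Consider finitely many relations
\[\textstyle\prod_j(\sigma_j\circ\chi_{i_j})^{c_j}=1\quad\text{on }T_\infty,\]
where $c_j\in\bZ$ and the $\sigma_j$ lie in a finite set $E\subseteq\Aut(\Fb)$ containing $1$. Then there are an injection $e\colon E\to\bZ$ with $e(1)=0$ and \emph{non-zero} rationals $w_1,\dots,w_m$ such that each relation gives $\sum_jc_jp^{e(\sigma_j)}w_{i_j}=0$.
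\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(iii)]
Let $\Gamma=\chi(T)$ and $\Gamma_0=\Gamma\cup\{0\}$. By indecomposability and (F1), there is $r$ such that each $x\in\bK$ is the sum of an $r$-tuple from $\Gamma_0$. By (F4) in $(\bK,+,\cdot,\Gamma)$, the tuple can be taken algebraic over $x$. By compactness it can be taken with at most $k$ conjugates over $x$, where $k$ does not depend on $x$. The Frobenius map is an automorphism of this structure. So if $x\in\bF_{p^n}$, the tuple lies in $\bF_{p^{k!n}}$. Hence $\Gamma\cap\Fb$ generates $\Fb$, and $|\Gamma_0\cap\bF_{p^{k!n}}|\geq p^{n/r}$.

The group $(\ker\chi)^\circ$ is divisible, of some finite index $c$ in $\ker\chi$. So every element of $\Gamma[N]$ lifts to $T[cN]$. In particular $\chi(T[N])$ has index at most $c$ in the cyclic group $\Gamma[N]$. Both assertions follow.
\item[(iv)]
Take $a,n_0$ as in (iii) for all $\chi_i$, and such that the elements of $E$ differ on $\bF_{p^{n_0}}$. Let $0<\epsilon<\min(\frac12,\frac a{2m})$, $M=\lceil1/\epsilon\rceil^{|E|}$ and $N=n_0M!$. On $\bF_{p^N}$, each $\sigma\in E$ is some map $x\mapsto x^{p^{l_\sigma}}$. By Dirichlet's theorem there is $d\leq M$ such that every $dl_\sigma/N$ is within $\epsilon$ of an integer. Put $n=N/d$, a multiple of $n_0$. On $\bF_{p^n}$ one then has $\sigma(x)=x^{p^{e(\sigma)}}$ with $|e(\sigma)|\leq\epsilon n$. The map $e$ is injective and $e(1)=0$.

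Multiply the desired linear equations by $p^{\lfloor\epsilon n\rfloor}$. This gives an integer matrix with entries $O(p^{2\epsilon n})$, whose rows are relations between the restrictions of the $\chi_i$ to $T[p^n-1]$. Suppose $w_i=0$ in every rational solution. By Cramer's rule, $\chi_i^D=1$ on $T[p^n-1]$ for some integer $0<D=O(p^{2m\epsilon n})$. If $n_0$ was chosen large, this contradicts (iii). So a general rational solution has no zero coordinate.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(v)]
A definable $T$-module $M$ of exponent $p$ is the direct sum of $C_M(T)$ and of finitely many lines. A definable submodule $Y$ has a definable complement if $Y$ or $M/Y$ is a sum of lines.
\end{itemize}
Now let $A,A',A''$ be lines or trivial modules of exponent $p$, with characters $\chi,\chi',\chi''$. Let $b\colon A\times A'\to A''$ be definable, bi-additive and $T$-equivariant.
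\begin{itemize}
\item[(vi)]
If $b\neq0$, then $(\sigma\circ\chi)(\tau\circ\chi')=\chi''$ on $T_\infty$ for some $\sigma,\tau\in\Aut(\Fb)$.
\item[(vii)]
If $A$ and $A''$ are lines, then each map $b(\cdot,y)$ is a linear combination of definable field isomorphisms.
\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(v)]
By Zilber's field theorem, $M$ has a finite series whose factors are lines or trivial modules. Let $R$ be the commutative ring generated by $T$ on $M$. Let $J$ be the ideal killing all factors; it is nilpotent, and $R/J$ is reduced. As $T$ is divisible, the Frobenius map of $R$ is onto. So it maps $J$ onto $J$, and $J=0$. Thus $R$ is a subdirect product of finitely many fields, hence a product of fields. Its idempotents split $M$ into $C_M(T)$ and vector spaces over the fields of the lines. These vector space structures are definable, since each scalar is a sum of boundedly many elements of $T$.
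\item[(vi)]
Let $k,k',k''$ be the rings generated by $T_\infty$ on the three modules; each is $\Fb$ or $\bF_p$. The ring $\Lambda=k\otimes k'\otimes k''$ acts on definable bi-additive maps, through the two arguments and the value. The ideal $I$ generated by all $\chi(t)\otimes\chi'(t)\otimes1-1\otimes1\otimes\chi''(t)$, for $t\in T_\infty$, kills $b$. So $I$ is proper, and a homomorphism $\Lambda/I\to\Fb$ gives the relation.
\item[(vii)]
Maximal ideals of $\Lambda/I$ correspond to pairs of embeddings $\sigma\colon k\to\Fb$ and $\tau\colon k'\to\Fb$ satisfying the relation. If $\chi'=1$ there is at most one pair, by (iii). Otherwise there are at most three. Indeed four pairs would give, by (iv), four integer solutions $(i,j)$ of an equation $p^iw+p^jw'=w''$ with $ww'w''\neq0$. But two of its three terms must have the same $p$-adic valuation, and each of these three cases leaves at most one solution.

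Since $\Lambda$ is a union of finite products of fields, $\Lambda/I$ is reduced. So it is a finite power of $\Fb$. Its idempotents write $b(\cdot,y)$ as a finite sum of definable, $\Fb$-semilinear maps. Let $f$ be one of them. The set $\{a\in A:\exists a''\,\forall x\ f(ax)=a''f(x)\}$ is an infinite definable subring, hence the whole field. So $f$ is a multiple of a definable field embedding, which is onto by (F1).\qedhere
\end{itemize}
\end{proof}

\subsection{Tame functions}

Let $\Sigma_\bL$ be the group of definable automorphisms of $\bL$. By (F1) it embeds into $\Aut(\Fb)$, so it is abelian of cardinality at most $2^{\aleph_0}$.

\begin{definition*}
A function $\bL_1\times\dots\times\bL_d\to\bL$ is \emph{tame} if it is a polynomial in the $\sigma(x_i)$, for $\bL_i=\bL$ and $\sigma\in\Sigma_\bL$. A map is tame if its coordinates are. Write $f\equiv g$ if $f-g$ is tame.
\end{definition*}

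Tame maps are closed under composition. Automorphisms which are distinct modulo powers of Frobenius are algebraically independent, by the theorems of Artin and Dedekind \cite[VI, \S\S~4 and 12]{Lan}. So the $\bL$-valued tame functions form the perfect closure of a polynomial ring. A non-zero tame function is generically non-zero, since otherwise a product of finitely many of its translates would vanish.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(viii)]
A definable family of tame functions spans a finite-dimensional space. A definable function $F(x,y)$ which is tame in each of the tuples $x,y$ separately is tame.
\item[(ix)]
A tame cocycle of $\bK_+$ with values in $\bL$ which is the coboundary of an arbitrary cochain is the coboundary of a tame one.
\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(viii)]
There are at most $2^{\aleph_0}$ monomials, so the first assertion holds by saturation. For the second, take a basis $(e_k)$ of the span of the $F(x,\cdot)$, dual to evaluation at some points $y_k$. Then $F(x,y)=\sum_kF(x,y_k)e_k(y)$.
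\item[(ix)]
If $\bK\neq\bL$ the cocycle is constant and this is clear. Otherwise it is pulled back from a polynomial cocycle on $\mathbb{G}_a^r$, along algebraically independent automorphisms $(\sigma_1,\dots,\sigma_r)$. By (F5), the class of the latter is expressed in finitely many additive monomials $\varphi_i$ and the $\beta\varphi_i$. On $\bK$ the $\varphi_i$ become distinct automorphisms, so they are linearly independent on some finite subgroup $A_0\leq\bK_+$. By (F5) again, if the class is non-zero then so is its restriction to $A_0$. Hence it is zero.\qedhere
\end{itemize}
\end{proof}

\subsection{Charts}\label{s:charts}

\begin{definition*}
Let $T$ act definably on a group $P$. A \emph{chart} is a definable, $T$-equivariant bijection $(x_1,\dots,x_d)$ from $P$ to a product of lines, such that
\[x_i(uv)=x_i(u)+x_i(v)+f_i\bigl(x_{<i}(u),x_{<i}(v)\bigr)\quad\text{with $f_i$ tame.}\]
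\end{definition*}

The identity has coordinates $0$, and inversion is tame. The subgroups $P_i=\{x_{<i}=0\}$ form a central series and inherit charts. The \emph{$i$-th axis} is the map $s_i$ sending $a$ to the point with $x_i=a$ and other coordinates zero.

\begin{proposition}
Let $P$ have a chart, and $\bL_\gamma$ be a line.
\begin{itemize}
\item[(x)]
Let $Q\colon P\to\bL$ be definable and tame on $P_2$, with $Q(u\,\cdot)\equiv Q$ for each $u\in P$. Then $Q\equiv\varphi\circ x_1$ for some additive $\varphi$.
\item[(xi)]
Let $\mathcal F$ be a definable family of such functions, stable under the action $(tQ)(v)=\gamma(t)Q(t^{-1}\cdot v)$. If the sum of any two members is congruent to a member, then all members are tame.
\item[(xii)]
Let $X$ be a product of lines. Suppose that the action of $T$ on $X$ extends to a definable action of $P\rtimes T$ by tame maps. Then $P\times X\to X$ is tame. In particular, tameness on $P$ does not depend on the chart.
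\end{itemize}
\end{proposition}

\begin{proof}
Write $s=s_1$.
\begin{itemize}
\item[(x)]
For $v\in P_2$ consider $Q(vs(a))-Q(s(a))$. It is tame in $a$ by hypothesis. It is tame in $v$ because $vs(a)=s(a)v'$, where $v'\in P_2$ is tame in $v$. So it is tame by (viii), and $Q\equiv q\circ x_1$ with $q=Q\circ s$. Now $q(a+b)-q(a)-q(b)$ is symmetric, and tame in $b$ for each $a$; hence it is tame. By (ix), $q$ is the sum of a tame function and an additive one.
\item[(xi)]
By (x) and saturation, there is a space $\mathcal V$ spanned by finitely many monomials with two properties. First, for each $Q\in\mathcal F$ the set $Q\circ s+\mathcal V$ contains an additive function. Second, for $Q,Q'\in\mathcal F$ there is $Q''\in\mathcal F$ with $(Q+Q'-Q'')\circ s\in\mathcal V$. Therefore the additive functions in $\bigcup_Q(Q\circ s+\mathcal V)$ form a \emph{definable} $T$-module $M$. Evaluation $P/P_2\times M\to\bL_\gamma$ is bi-additive and equivariant. By (v) and (vii), every element of $M$ is tame; hence so is every $Q$.
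\item[(xii)]
Let $y$ be a coordinate on $X$, with field $\bL$. By (viii) its translates span a definable, finite-dimensional representation of $P\rtimes T$. There $T$ is diagonalisable, since monomials are eigenvectors. The matrix coefficients, as functions on $P$, form a finite-dimensional space. On it $T$ acts diagonalisably by conjugation, and the $p$-group $P$ acts unipotently by left translation.

We show that all coefficients are tame, by induction along the socle series for $P$. It is enough to treat a $T$-eigenvector $Q$ with $Q(u\,\cdot)\equiv Q$ for all $u$. If $Q$ is not tame, take the last $P_i$ on which it is not, and apply (xi) to the family $\bL Q$ on $P_i$: a contradiction. Thus $y(u\cdot z)$ is tame in $u$ for each $z$, and (viii) concludes. For the last assertion let $P$ act on itself, seen through another chart.\qedhere
\end{itemize}
\end{proof}

In the next claim nothing is assumed about the weights of $C$. This is how weight zero is avoided.

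\begin{proposition}\leavevmode
\begin{itemize}
\item[(xiii)]
Let $T$ act definably on $M=PC$, where $P$ and $C$ are definable $T$-invariant subgroups, $P\cap C=1$, and $P$ has a chart. Suppose $M$ has a definable, $T$-invariant central series $(M_j)$ such that $M_j=(P\cap M_j)(C\cap M_j)$, and the $P\cap M_j$ run through the $P_i$. Then $M$ acts on $M/C\simeq P$ by tame maps.
\item[(xiv)]
Let $T$ act definably on a group $P$, and $Y\leq Z(P)$ be a line. Then every chart on $P/Y$ extends to a chart on $P$.
\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(xiii)]
The orbits of $M_j$ are the cosets of $P\cap M_j$. So $M$ acts on each $P/P_{i+1}$, where it commutes with $P_i$. In particular $C$ stabilises $P_i$ and preserves $x_i$ on it. By induction on $d$ we may assume that $M$ acts by tame maps on $\bar P=P/P_d$. Put $Q_m(v)=x_d(m\cdot v)-x_d(v)$. This is a function on $\bar P$, tame when $m\in P$, and
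\[Q_{mm'}=Q_m\circ m'+Q_{m'}.\]

Suppose some $Q_m$ is not tame. Take $j$ maximal such that this happens with $m\in M_j$. For $m\in M_j$ and $u\in P$, write $mu=kum$ with $k\in M_{j+1}$. Then
\[Q_m\circ u+Q_u=Q_k\circ um+Q_u\circ m+Q_m,\]
so $Q_m\circ u\equiv Q_m$. Take $i$ maximal such that some $Q_m$, with $m\in M_j$, is not tame on $\bar P_i$. By (x), every such $Q_m$ is congruent on $\bar P_i$ to a function of $x_i$. So for $m'=uc\in M_j$, with $u\in P$ and $c\in C$, we find $Q_m\circ m'\equiv Q_m\circ c\equiv Q_m$ on $\bar P_i$. Hence $Q_{mm'}\equiv Q_m+Q_{m'}$ on $\bar P_i$. The family $(Q_m)_{m\in M_j}$ is $T$-stable, and (xi) contradicts the choice of $i$.
\item[(xiv)]
Let $d-1$ be the number of coordinates on $\bar P=P/Y$. We induct on $d$, the case $d=1$ being clear. So the preimage $P_2$ of $\bar P_2$ has a chart $(x_2,\dots,x_d)$ extending that of $\bar P_2$. Apply (xiii) to $P_2\rtimes P$, with central series
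\[P_2\rtimes P>P_2\rtimes P_2>P_3\rtimes P_2>P_3\rtimes P_3>\cdots.\]
It shows that $P$ acts on $P_2$ by tame automorphisms. By (xii), conjugation $\bar P\times P_2\to P_2$ is tame.

Let $s\colon A\to\bar P$ be the first axis; we must lift it. Let $m(a,b)\in P_2$ be the lift of $s(a)s(b)s(a+b)^{-1}$ with $x_d=0$. This is tame and equivariant. Let $X\subseteq P$ be the preimage of $s(A)$. For $\xi,\eta\in X$ above $a,b$, put
\[\xi*\eta=m(a,b)^{-1}\xi\eta\in X.\]
We correct $m$ three times by tame, equivariant functions $A^2\to Y$.

\emph{Associativity.} The defect of associativity is
\[m(a+b,c)^{-1}\,m(a,b)^{-1}\;{}^{s(a)}m(b,c)\;m(a,b+c)\in Y.\]
It is tame and equivariant. Any set-theoretic section of $X\to A$ exhibits it as a coboundary. By (ix) it is the coboundary of a tame cochain, which can be taken equivariant by keeping only the monomials of the right weight. After this correction $(X,*)$ is a definable central extension of $A$ by $Y$, acted on by $T$.

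\emph{Commutativity.} By (vii) and the proof of (viii), the commutator map of $X$ is $\sum c_{ij}\sigma_i(a)\sigma_j(b)$ for distinct definable isomorphisms $\sigma_i$. The matrix $(c_{ij})$ is alternating, and each term is equivariant. Correcting by $\sum_{i<j}c_{ij}\sigma_i(a)\sigma_j(b)$ makes $X$ abelian.

\emph{Exponent.} Multiplication by $p$ now induces an equivariant homomorphism $A\to Y$. By (vii) it is a sum of equivariant terms $c\,\sigma(a)^p$. Correcting by the cocycles $\pm c\,W(\sigma(a),\sigma(b))$ gives $X$ exponent $p$.

By (v) there is now a definable, equivariant, additive section $\tilde s\colon A\to X$. In $P$ this means $\tilde s(a)\tilde s(b)=m(a,b)\tilde s(a+b)$. Put $x_d(v\tilde s(a))=x_d(v)$ for $v\in P_2$. The group law
\[v\tilde s(a)\cdot v'\tilde s(b)=v\cdot{}^{s(a)}v'\cdot m(a,b)\cdot\tilde s(a+b)\]
is tame. Since $Y$ is central and acts by translations on $x_d$, we have a chart.\qedhere
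\end{itemize}
\end{proof}

\subsection{The big cell}\label{s:cell}

We allow $p=0$ again. In that case there will be a single field $\bK$, we put $\Sigma_\bK=\{1\}$, and tame means polynomial; coordinates need not be definable. \emph{Root coordinates} on $U_B/U$ are given by $\prod u_\alpha(x_\alpha)$, with the roots ordered by height.

\begin{proposition}\label{p:cell}
There are opposite Borel subgroups of $\bar G$ containing $\bar T$, with preimages $B,B^-$, a $T$-invariant subgroup $P$ and a subgroup $H\geq T$, with the following properties.
\begin{itemize}
\item[(xv)]
$PU=U_B$, $HU=B^-$, $P\cap H=1$, $P\cap Z\neq1$, and $U_i=(P\cap U_i)(H\cap U_i)$ for all $i$.
\end{itemize}
Thus $\Omega=PH/H\subseteq G/H$ is the full preimage of the big cell of $G/B^-$. Identify it with $P$.
\begin{itemize}
\item[(xvi)]
$P$ has coordinates, beginning with the root coordinates, in which the group operations are tame. The group $B$ acts on $\Omega$ by tame maps, and each $B$-orbit of tame functions spans a finite-dimensional space. For a simple root $\alpha$ and $P_\alpha=\{x_\alpha=0\}$, the map $(g,z)\mapsto n_\alpha gn_\alpha^{-1}z$ is tame on $P_\alpha\times\Omega$.
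\end{itemize}
\end{proposition}

\begin{proof}[Proof if $p>0$]\leavevmode
\begin{itemize}
\item[(xv)]
Decompose the factors $U_i/U_{i+1}$ by (v). List the characters which appear, the roots, and the trivial character. For each triple from the list admitting a relation as in (vi), choose one such relation. Add the relations expressing that two roots are opposite, or that one is the sum of two others. By (iv) we obtain rationals $w(\chi)$, with $w(\chi)=0$ only for $\chi=1$. Call $\chi$, or its module, \emph{positive} if $w(\chi)>0$. By (vi):
\begin{quote}
if there is a non-zero equivariant bi-additive map $A\times A'\to A''$, and $A,A'$ are both positive or both non-positive, then so is $A''$.
\end{quote}
Likewise non-zero equivariant homomorphisms preserve signs. The conjugates of $\bar T$ generate $\bar G$, so $Z$ contains a line. Changing $w$ to $-w$, we may assume that this line is positive. The positive roots form a positive system, which determines $B$ and $B^-$.

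Let $M$ have a $T$-invariant central series with factors from the list, ending with $Y$. Suppose $Y$ is the only positive factor, or the only non-positive one. \emph{Then $Y$ has a definable $T$-invariant complement.} Indeed let $A/Y$ be the preceding factor. If $[A,M]\neq1$, the last term of the series not centralising $A$ gives a forbidden bi-additive map. So $A$ is central. The $p$-th power map $A/Y\to Y$ is trivial too. By (v), $A=Y\times A_0$, and we conclude by induction in $M/A_0$.

Now take a $T$-invariant central series $(M_j)$ of $U_B$, with factors from the list, which starts with the root filtration and refines $(U_i)$. We construct $P$ modulo $M_j$ inductively. At each step take the preimage modulo $M_{j+1}$, and pass to a complement if the new factor is non-positive. Then $P$ covers the positive factors and avoids the others. Similarly construct $H_u\leq U_{B^-}$ covering the non-positive factors and avoiding the others.

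In $U_i/U_{i+1}$, the images of $P\cap U_i$ and $H_u\cap U_i$ are the positive and non-positive summands. By induction $U_i=(P\cap U_i)(H_u\cap U_i)$, with unique factorisation. Since $C_P(T)=1$, it follows that $T\cap U\leq H_u$. Then $H=TH_u$ is as required.
\item[(xvi)]
The root coordinates are a chart on $P/(P\cap U)$. Extend it to $P$ by (xiv), along the $P\cap M_j$. Submodules of $U_i/U_{i+1}$ split into positive and non-positive summands, so $M_j=(P\cap M_j)(H\cap M_j)$. Thus (xiii) applies to $U_B=P(H\cap U)$. As $T$ acts diagonally, $B=U_BT$ acts by tame maps. Finite-dimensionality is (viii). Finally $n_\alpha$ normalises $T$ and conjugates $P_\alpha$ into $U_B$, so (xii) gives the last assertion.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof if $p=0$]
Take any $B\geq T$. Let $\fu\geq\fl$ be the Lie rings of $U_B\geq U$; they are definable, by the Malcev correspondence. For a simple root $\alpha$, let $\fn_\alpha\leq\fu$ be the preimage of the sum of the other positive root spaces. It is stable under $n_\alpha$.

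\emph{$B$ fixes no non-zero $v\in\fu$.} A fixed $v$ lies in $\fl$, hence in its centre, where $\bar G$ acts. For $\alpha$ simple, $\pi(q)=u_\alpha(q)n_\alpha v$ is polynomial in $q\in\bQ$. A computation in $\SL_2$ gives $n_\alpha\pi(q)=\pi(-1/q)$. So $\pi$ is constant and $n_\alpha v=v$. Thus $G$ fixes $v$, and $v=0$.

\emph{A ring of scalars.} Being torsion-free, $\fu$ is the definable hull of a finite tuple, and a definable endomorphism is determined by its value on that tuple. By indecomposability, the additive group $E$ generated by all $\Ad b-1$, for $b\in B$, is therefore definable. It is divisible and closed under products, so it contains $\operatorname{ad}\fu$. Let $R$ be the ring of additive endomorphisms $a$ of $\fu$ such that:
\begin{itemize}
\item $a$ commutes with $E$, and $aE\subseteq E$;
\item $a$ stabilises the Lie ring of each $U_i$ and the preimage of each root space;
\item $a$ commutes with $\Ad n_\alpha$ on $\fn_\alpha$, for each simple $\alpha$.
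\end{itemize}
Choose $e_1,\dots,e_k\in E$ with no common kernel. An element $a\in R$ is determined by the tuple $(ae_i)\in E^k$, through $e_i(av)=(ae_i)v$. So $R$ and its action are definable. For $a,a'\in R$, the element $a$ commutes with each $a'e_i$, whence $aa'=a'a$. Also $\bQ\subseteq R$. Submodules of $R$ and of $\fu$ are sums of definable connected subgroups, so both have finite length.

Let $\varepsilon\in R$ be idempotent. The ideals $\varepsilon\fl$ and $(1-\varepsilon)\fl$ are $G$-invariant, so one is zero, say the first. Then $\varepsilon\fu$ centralises $\fl$ and embeds into $\fu/\fl$. But by (ii) only central elements of $\bar G$ centralise all chief factors of $U$. So $\varepsilon=0$, and $R$ is local. Its residue field $\bK$ is definable. By Cohen's theorem it lifts to a subfield of $R$, possibly not definable.

Thus $\fu$ is a finite-dimensional Lie algebra over $\bK$. The actions of $B$ on $\fu$, of $n_\alpha$ on $\fn_\alpha$, and of $G$ on $\fl$ are linear. On a root space of $\fu/\fl$, the ring $R$ acts by definable additive maps, hence by scalars. This identifies $\bK_\alpha$ with $\bK$, and the identification is unique by (F1). So $U_B$ is a unipotent algebraic group, and $U_B\to U_B/U$ is algebraic. Transport this structure to $U_{B^-}$ by an element of $N_G(T)$; the two agree on $U$.

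\emph{The subgroups.} As $T$ is divisible and nilpotent, both Lie algebras are graded by generalised weight spaces. The weights are characters of $\bar T$, and these form a torsion-free group. Some weight of $Z$ is non-trivial. Otherwise the central factor of $\bar G$ and the torsion of $\bar T$ would centralise $Z$, and so would $G$. Order the characters so that some weight of $Z$ is positive. Moving the order by the Weyl group, we may assume that the roots of $B$ are positive.

Let $P\leq U_B$ be the exponential of the positive weight spaces, $H_u\leq U_{B^-}$ that of the non-positive ones, and $H=TH_u$. Since $T$ is nilpotent, $T\cap U\leq H_u$. Now (xv) follows as before. For (xvi), the action of $U_B$ on $U_B/(H\cap U)\simeq P$ is algebraic, $T$ acts linearly on $\log P$, and conjugation by $n_\alpha$ is algebraic on $P_\alpha$.
\end{proof}

\subsection{Reflections}

We first change coordinates, one chief factor $V=U_i/U_{i+1}$ at a time. Let $V^+$ and $V^-$ be the images of $P\cap U_i$ and $H\cap U_i$, so that $V=V^+\oplus V^-$. The $H$-module $V/V^-\simeq V^+$ has an invariant flag whose factors are $1$-dimensional, with positive characters $\chi_k$. So there are additive coordinates $y_k$ on $V^+$ such that $y_k(hv)-\chi_k(h)y_k(v)$ depends only on $h$ and $y_{<k}(v)$. Here characters of $\bar T$ are extended to $B$ and to $B^-$. If $p>0$, we take the $y_k$ equivariant under $T$, by (v).

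Choose a tame section of $P/(P\cap U_{i+1})\to P/(P\cap U_i)$; if $p>0$, do this by setting the extra coordinates to zero. Write each element as $\bar uv$, with $\bar u$ in the image of the section and $v\in V^+$. Use the $y_k(v)$ as coordinates for this layer. This does not change the tame functions, by (xii) if $p>0$.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xvii)]
Let $y$ be one of the new coordinates, with character $\chi$. Suppose $gu=u'h$, where $g\in G$, $u,u'\in P$ and $h\in H$. Then $y(u')-\chi(h)y(u)$ depends only on $g$ and the coordinates of $u$ preceding $y$.
\item[(xviii)]
Let $\alpha$ be simple. On $\{x_\alpha\neq0\}\subseteq\Omega$, every coordinate of $n_\alpha z$ is a tame function of $z$ divided by a monomial in the $\sigma(x_\alpha)$.
\end{itemize}
\end{proposition}

\begin{proof}\leavevmode
\begin{itemize}
\item[(xvii)]
Work modulo $U_{i+1}$. Write $u=\bar uv$ and $g\bar u=u_1h_1$. Then $guH=u_1\,({}^{h_1}v)H$, so $y(u')=y(u_1)+y(h_1v)$. Also $\chi(h_1)=\chi(h)$.
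\item[(xviii)]
Write $n=n_\alpha$ and $x=x_\alpha$, and let $s$ be the $x$-axis. Call a function \emph{Laurent} if it has the stated form. In $\bar G$ one has
\[n\,u_\alpha(x)\in u_\alpha(-1/x)\,\alpha^\vee(1/x)\,u_{-\alpha}(\bK_\alpha).\]
So $n$ permutes $\{x\neq0\}$, acts by $x\mapsto-1/x$, and the claim holds for root coordinates. Let $y$ be another coordinate, and assume the claim for all preceding ones. Put
\[\kappa(x)=\chi(\alpha^\vee(x))^{-1}\qquad\text{and}\qquad\rho(x)=y(n\,s(x)H).\]
Write $z=gs(x)H$ with $g\in P_\alpha$, so that $nz=ngn^{-1}\cdot ns(x)H$. By (xvi), (xvii) and induction, $y(nz)-\rho(x)$ is Laurent. By (xvii) again,
\begin{equation}\label{e:n}
y(nz)=\kappa(x)y(z)+\rho(x)+(\text{a Laurent function of the preceding coordinates}),
\end{equation}
and $\kappa$ is Laurent. By independence of characters, $\kappa$ is a Laurent monomial. \emph{It remains to see that $\rho$ is Laurent.}

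In $\SL_2$ one has $n\,u_\alpha(1)\,n=u_\alpha(-1)\,n\,u_\alpha(-1)$. Lift this to an equality $nbn=b'nb''$ with $b,b',b''\in U_B$. Evaluate $y$ at the image of $s(x)H$ under both sides, using \eqref{e:n}. For $x\neq0,1$ we find:
\begin{equation}\label{e:three}
\rho\Bigl(\frac{x-1}x\Bigr)+\kappa\Bigl(\frac{x-1}x\Bigr)\rho(x)-\rho(x-1)\in\mathcal K,
\end{equation}
where $\mathcal K$ is the fraction field of the ring of tame functions of $x$.

\emph{Suppose $p>0$.} Let $t\in T$ lift $\alpha^\vee(\lambda)$. Then $s(\lambda^2)=ts(1)t^{-1}$, whence $\rho(\lambda^2)=\kappa(\lambda)\rho(1)$. We may assume $\rho(1)\neq0$. Then $\theta=\rho/\rho(1)$ is a character with $\theta^2=\kappa$. Write $\kappa=\prod\sigma_i^{m_i}$, with $m_i\in\bZ[1/p]$ and the $\sigma_i$ distinct modulo Frobenius. If all $m_i$ lie in $2\bZ[1/p]$, then $\theta=\prod\sigma_i^{m_i/2}$ and we are done.

Otherwise $p$ is odd, and so is some $m_i$. Work in the field of generic germs of definable functions of $x$. The four elements
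\[1,\qquad\theta(x),\qquad\theta(x-1),\qquad\theta\bigl(\tfrac{x-1}x\bigr)\]
have squares in $\mathcal K$. The valuations at $\sigma_i(x)=0$ and $\sigma_i(x)=1$ show that these lie in distinct square classes. By Kummer theory the four elements are linearly independent over $\mathcal K$, contradicting \eqref{e:three}.

\emph{Suppose $p=0$.} For $t\in T$ and $t'=ntn^{-1}$, apply \eqref{e:n} to $nt=t'n$. It shows that $\rho(\alpha(t)x)-\chi(t')\rho(x)$ is Laurent. If $\chi$ is non-trivial on $\ker\alpha$, we are done. Otherwise $\kappa(-1)=1$, so $\kappa(x)=x^{-2m}$ and $\chi=\alpha^m$ for some integer $m$. As $\chi$ is positive, $m\geq1$.

Put $\ell(x)=x^m\rho(x)$. For each $a\neq0$, the difference $\ell(ax)-\ell(x)=\sum_jc_j(a)x^j$ is Laurent. Expanding $\ell(2ax)-\ell(x)$ in two ways gives $(2^j-1)c_j(a)=(a^j-1)c_j(2)$. So after subtracting a Laurent polynomial we may assume that $\ell\colon\bK^\times\to\bK_+$ is a homomorphism. Then \eqref{e:three} becomes
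\[\ell(x-1)-\eta(x)\ell(x)\in\mathcal K,\qquad\text{where}\quad\eta(x)=\frac{x^m\bigl(1-(x-1)^{-m}\bigr)}{x^m-1}.\]
Since $\ell(x^2-1)=\ell(x-1)+\ell(-x-1)$, we obtain
\[\bigl(2\eta(x^2)-\eta(x)-\eta(-x)\bigr)\,\ell(x)\in\mathcal K.\]
At $x=1$, the function $\eta(x)$ has a pole of order $m+1$. So does $2\eta(x^2)$, with leading coefficient multiplied by $2^{-m}$, while $\eta(-x)$ has at most a simple pole. The first factor is therefore non-zero, and $\ell$ is rational off a finite set. But $\ell$ vanishes on roots of unity, so $\ell=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Clearing denominators}\label{s:denominators}

Take $1\neq z_0\in P\cap Z$ and a coordinate $f_0$ with $f_0(z_0)\neq f_0(1)$. Let $\bK$ be its field and $\cO$ the ring of $\bK$-valued tame functions on $\Omega$. The group $G$ is generated by $B$ and the $n_\alpha$ with $\alpha$ simple. So by (xvi) and (xviii) it acts on the fraction field of $\cO$, by $f\mapsto f\circ g$.

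Let $S$ be the product of those simple factors of $\bar G/Z(\bar G)$ whose field is $\bK$. Take an irreducible rational $S$-module with regular lowest weight, and a lowest weight vector $v$. For $g\in G$, let $\Delta(g)$ be the coefficient of $v$ in $gv$; if $S=1$ then $\Delta=1$. For $u\in P$ put $D_g(u)=\Delta(gu)$. This is a non-zero polynomial in the root coordinates, and:
\begin{itemize}
\item $D_{gg'}=(D_g\circ g')\,D_{g'}$;
\item $D_b$ is constant for $b\in B$, and equals $1$ for $b\in U_B$;
\item for $\alpha$ simple, $D_{n_\alpha}$ is a positive power of $x_\alpha$ if $\alpha$ is a root of $S$, and is $1$ otherwise.
\end{itemize}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xix)]
For every $g\in G$ one has $\cO\circ g\subseteq\cO[\sigma(D_g)^{-1}:\sigma\in\Sigma_\bK]$.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that $\cO$ is a polynomial ring, or the perfect closure of one. Let $\operatorname{ord}$ be the valuation attached to an irreducible polynomial $\pi$, and let
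\[X=\{g\in G:\operatorname{ord}\sigma(D_g)=0\text{ for all }\sigma\}.\]
We must show that $\operatorname{ord}\geq0$ on $\cO\circ g$ when $g\in X$. This is true for $g=1\in X$, and depends only on $Bg$.

The condition $\operatorname{ord}\sigma(D_g)>0$ is Zariski-closed in the image of $g$ in $S$. It can only hold if $\pi$ involves variables twisted by $\sigma$, hence for finitely many $\sigma$ modulo Frobenius. So $X$ is the preimage of an open subset of $S$, and $BX=X$.

Call $Bg$ and $Bg'$ \emph{adjacent} if $g'=n_\alpha bg$, with $\alpha$ simple and $b\in B$. In that case (xviii) gives
\[\cO\circ g'\subseteq(\cO\circ g)[\sigma(D_g/D_{g'}):\sigma\in\Sigma_\bK].\]
So the desired property passes between adjacent cosets in $X$. It remains to connect any two cosets inside $X$.

For fixed $\alpha$, a coset $Bg\subseteq X$ and its neighbours form a projective line, all but finitely many points of which lie in $X$. Follow a reduced word for the longest element of the Weyl group. Paths of this type from $Bg$ are in bijection with their endpoints, which form a generic Bruhat cell. The paths staying in $X$ form a generic set, so their endpoints are generic in $B\backslash G$. Any two generic subsets of $B\backslash G$ meet.
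\end{proof}

\begin{proof}[Proof of the theorem]
Let $\mathcal V$ be the finite-dimensional span of $f_0\circ B$. Write $G=\bigcup BwB$, with finitely many $w$. By (xix) there is a finite product $\nu(x)=\prod\sigma_i(x)$ such that $\nu(D_w)(\mathcal V\circ w)\subseteq\cO$ for all these $w$. The formula
\[f*g=\nu(D_g)\,(f\circ g)\]
defines a $\bK$-linear right action of $G$ on the fraction field of $\cO$. For $g=bwb'$ one has
\[f_0*g\in\bigl(\nu(D_w)(\mathcal V\circ w)\bigr)\circ b'.\]
So by (xvi), the orbit $f_0*G$ spans a finite-dimensional subspace of $\cO$. This representation is non-trivial on $Z$, because $f_0*z_0=f_0\circ z_0\neq f_0$. Hence it is faithful.

If $p>0$ it is definable. Indeed $f*g$ is the only element of this space which is generically equal to $z\mapsto\nu(D_g(z))f(gz)$, and generic equality is definable. Together with (i), this proves the theorem.
\end{proof}

\subsection{Proofs of Corollaries}\label{s:cor}

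\begin{proof}[Proof of Corollary~\ref{c:sol}]
There are no non-abelian composition factors. If $A\neq1$ is torsion-free and normal, then $1\neq[G,A]\leq A\cap G'$, so $G'$ does not have bounded exponent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:CZ}]
A connected group with finite centre has a centreless central quotient. By finiteness of rank, the upper central series of $G$ therefore stops after finitely many steps. Apply the theorem to the quotient.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mod}]
The group $V\rtimes G$ is connected and centreless. A torsion-free normal subgroup meets $V$ trivially, so it centralises $V$. By faithfulness it lies in $V$, and is trivial.
\end{proof}

\end{document}
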